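\documentclass[10pt,a4paper,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\title[A metric proof of Matsushita's theorem]
{A metric proof of Matsushita's theorem on almost holomorphic
Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the minimal model program, Matsushita showed that ample divisors
pull back to nef divisors under an almost holomorphic Lagrangian
fibration of a projective symplectic manifold. We derive his theorem
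from a hyperk\"ahler metric and two integrations over a smooth fibre.
\end{abstract}
\maketitle

\section{Introduction}

Two definitions are needed to state the result. We work over
$\mathbb{C}$. Symplectic forms are holomorphic, and symplectic manifolds
are not assumed to be irreducible or simply connected.

\begin{defn}\label{almost}
A rational map $f:X\dashrightarrow S$ of projective varieties is an
\emph{almost holomorphic fibration} if it restricts to a proper
surjective morphism $X^\circ\to S^\circ$ with connected fibres between
dense Zariski open subsets.
\end{defn}

\begin{defn}
For a Cartier divisor $D_S$ on $S$, put $f^*D_S:=\nu_*(f\circ\nu)^*D_S$.
Here $\nu:Y\to X$ is any birational morphism from a normal projective
variety such that $f\circ\nu$ is a morphism.
\end{defn}

\begin{theorem}[Matsushita \cite{Mat}]\label{main}
Let $X$ be a projective symplectic manifold and $f:X\dashrightarrow S$
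an almost holomorphic fibration with Lagrangian general fibre. Then
$f^*D_S$ is nef for every ample divisor $D_S$ on $S$.
\end{theorem}

Connectedness of the fibres is no restriction here, since $D_S$ stays
ample on the Stein factorization.

\begin{remark}
The proof in \cite{Mat} is the only earlier one that we know. It makes
$f^*D_S$ nef by a sequence of flops. This requires the cone and
contraction theorems, the existence of flips, Namikawa's theorem that
the flops preserve smoothness, and termination through minimal log
discrepancies. The last flop is then excluded by means of the
semiampleness of nef and good divisors, Koll\'ar's torsion freeness
theorem, and results of Kaledin and Wierzba on symplectic contractions.

We use none of these results. Apart from resolution of singularities,
our one deep tool is Yau's theorem. It provides a K\"ahler form $\kappa$
adapted to $f^*D_S$. Averaging $f^*D_S$ along the fibres with respect to
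$\kappa$ gives a divisor $B$ on a model of the base. Two applications of
Stokes' theorem on a smooth fibre show that $B$ is nef and that its pull
back has the same degree as $f^*D_S$. The negativity lemma then forces
the two divisors to be equal.
\end{remark}

The argument also yields the holomorphic model of \cite{Mat}, and needs
no base point free theorem to do so.

\begin{corollary}\label{model}
In the situation of Theorem \ref{main}, and after shrinking $S^\circ$,
the morphism $X^\circ\to S^\circ$ extends to an equidimensional morphism
$X\to S'$, where $S'$ is a normal projective variety containing
$S^\circ$ as an open subset.
\end{corollary}

\begin{remark}
For irreducible $X$, Greb, Lehn and Rollenske \cite{GLR} had earlier
obtained a holomorphic model on a manifold birational to $X$, also by
the minimal model program. Combined with \cite{GLR} and \cite{HW},
Matsushita's theorem answers Beauville's question whether a Lagrangian
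torus is a fibre of a Lagrangian fibration; see \cite{HLL} for a recent
use. The hyperk\"ahler SYZ conjecture, proved in the preprints
\cite{EM,OAI}, has nefness as a hypothesis. It plays no role below.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Campana, Oguiso and Peternell
\cite[\S 4]{COP}, who treat non-projective $X$, pass to an
equidimensional model and show that the exceptional part of the pull
back comes from the base. In their setting nefness is known beforehand
and is used for this step. The quaternionic decomposition of harmonic
forms behind Proposition \ref{metric} is standard \cite{Fuj,Ver}, and
the form $\tau$ in its proof is locally the quaternionic Hessian of
\cite{AV}. The form $\eta$ of Lemma \ref{fibre} is a multiple of the
special K\"ahler form of the base \cite{Fre,Hit}. Integrating a power of
a K\"ahler form over cycles is the usual source of positivity on cycle
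spaces \cite{Var}. What we add is the comparison in Lemma \ref{fibre}
and its use to prove nefness.
\end{remark}

\section{Proof of Theorem \ref{main}}

Besides basic Hodge theory and intersection theory, we use the following
two facts.
\begin{itemize}
\item[(A)] A compact K\"ahler manifold with trivial canonical bundle has
a Ricci flat K\"ahler metric \cite{Yau}. Every holomorphic form is
parallel for such a metric (Bochner's principle, see \cite{Bea}).
\item[(B)] Let $\nu:Y\to X$ be a birational morphism of normal
projective varieties and $G$ a $\nu$-exceptional $\mathbb{R}$-Cartier
divisor. If $-G$ is $\nu$-nef, then $G\ge0$. This is the negativity
lemma, a consequence of the Hodge index theorem for surfaces; see
\cite[Lemma 3.39]{KM}, or \cite[Lemma 3.6.2]{BCHM} for real
coefficients.
\end{itemize}

Let $\dim X=2n$ and $D:=f^*D_S$. We may assume that $D_S$ is very ample,
that $S^\circ$ is smooth, and that $X^\circ\to S^\circ$ is smooth with
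Lagrangian fibres. The letter $F$ always denotes one of these fibres.

Choose a projective manifold $T$ containing $S^\circ$ as a dense open
subset, such that the maps $S^\circ\to S$ and
$S^\circ\to\mathrm{Hilb}(X)$ extend to morphisms on $T$. Let
$\Gamma\subset T\times X$ be the pull back of the universal family. It
is flat over $T$, so it is the closure of the graph of $f|_{X^\circ}$.
Let $Y$ be its normalization, with projections
\[
 T\xleftarrow{\ g\ }Y\xrightarrow{\ \nu\ }X .
\]
Every fibre of $g$ has dimension $n$ and maps finitely to $X$, and $\nu$
identifies $g^{-1}(S^\circ)$ with $X^\circ$. If $A$ is the pull back of
$D_S$ to $T$, then $D=\nu_*g^*A$.

Tangent vectors are of type $(1,0)$. For a real $(1,1)$-form $\alpha$ we
write $\alpha[u]:=-i\alpha(u,\bar u)$. A K\"ahler form $\kappa$ gives a
Hermitian product $\langle\ ,\ \rangle$, linear in the first variable,
with $|u|^2=\kappa[u]$. For a subbundle $K$ of $T_X$ we put
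$\tr_K\alpha:=\sum_j\alpha[e_j]$, where $(e_j)$ is an orthonormal basis
of $K$, and we abbreviate $\tr_{T_X}$ to $\tr$. On an $m$-dimensional
subspace $K$ one has
\begin{equation}\label{trace}
 m\,\alpha\wedge\kappa^{m-1}=(\tr_K\alpha)\,\kappa^m .
\end{equation}

The first step adapts the metric and the symplectic form to $D$.

\begin{proposition}\label{metric}
There are a K\"ahler form $\kappa$ on $X$, a parallel symplectic form
$\omega$, and a closed real $(1,1)$-form $\theta$ representing $c_1(D)$,
with the following properties.
\begin{itemize}
\item[(1)] The antilinear map $J:T_X\to T_X$ defined by
$\omega(u,v)=\langle v,Ju\rangle$ satisfies $J^2=-1$ and
$\langle Ju,Jv\rangle=\langle v,u\rangle$.
\item[(2)] Every $F$ is Lagrangian for $\omega$.
\item[(3)] $\theta[u]+\theta[Ju]=|u|^2$ for all $u\in T_X$.
\end{itemize}
\end{proposition}

\begin{proof}
Take the given form $\omega$ and a Ricci flat metric. By (A), $\omega$
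and $J$ are parallel. If $P$ is a parallel positive self-adjoint
endomorphism of $T_X$, then $\langle Pu,v\rangle$ is a K\"ahler metric
with the same connection, and so is again Ricci flat. Since $\omega$ is
skew, we have $\langle Ju,Jv\rangle=\langle v,-J^2u\rangle$. Hence
$-J^2$ is positive and self-adjoint. Changing the metric by
$P=(-J^2)^{1/2}$, which commutes with $J$, replaces $J$ by $P^{-1}J$. So
we may assume (1) and (2).

Let $\theta$ be the harmonic representative of $c_1(D)$. Write
$\theta[u]=\langle\Theta u,u\rangle$ with $\Theta$ self-adjoint, and put
$R:=\Theta+J^{-1}\Theta J$. Then $R$ is self-adjoint, commutes with $J$,
and satisfies
\begin{equation}\label{R}
 \langle Ru,u\rangle=\theta[u]+\theta[Ju].
\end{equation}
Consider the $(2,0)$-form
\[
 \tau(u,v):=\omega(\Theta u,v)+\omega(u,\Theta v)=\omega(Ru,v).
\]
We show that $R$ is parallel and positive, and that $\tau|_F=0$. This
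suffices: the metric $\langle Ru,v\rangle$ and the symplectic form
$\tau$ then define the same $J$, and together with $\theta$ they satisfy
(1), (2) and (3).

\emph{$R$ is parallel.} We have
$\tau=(\Lambda\theta)\,\omega-\Lambda(\omega\wedge\theta)$, where
$\Lambda$ is the adjoint of the Lefschetz operator. Both $\Lambda$ and
the wedge product with a parallel form commute with the Laplacian. Thus
$\tau$ is a harmonic $(2,0)$-form, hence holomorphic. By (A) it is
parallel, and so is $R$.

\emph{$R$ is positive.} The eigenvalues of $R$ are constant. Let $K$ be
the eigenbundle for an eigenvalue $\lambda$. It is parallel and stable
under $J$, so \eqref{R} gives $2\tr_K\theta=\lambda\operatorname{rk}K$.
Define a $(2n-1,2n-1)$-form $\Psi$ by
$\alpha\wedge\Psi=(\tr_K\alpha)\kappa^{2n}$ for all real $(1,1)$-forms
$\alpha$. It is parallel, hence closed. Let $\gamma\in c_1(A)$ be the
pull back of a Fubini--Study form, which is positive definite on
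$S^\circ$. Since $D=\nu_*g^*A$,
\[
 \frac{\lambda\operatorname{rk}K}{2}\int_X\kappa^{2n}
 =\int_X\theta\wedge\Psi
 =\int_Yg^*\gamma\wedge\nu^*\Psi
 =\int_{X^\circ}\tr_K(f^*\gamma)\,\kappa^{2n}.
\]
As $\omega(u,Ju)=|u|^2$, the space $K$ is nowhere contained in the
Lagrangian space $\ker df$. So the last integrand is positive, and
$\lambda>0$.

\emph{$\tau$ vanishes on $F$.} The form $\theta$ is the Chern form of a
metric on $\mathcal{O}_X(D)$, and this bundle is trivial near $F$. Hence
$\theta=i\partial\bar\partial\varphi$ near $F$ for a smooth function
$\varphi$. Define a vector field $w$ by
$\langle w,v\rangle=\bar\partial\varphi(\bar v)$. Then
$\Theta u=\nabla_uw$, and therefore $\tau=\partial(\iota_w\omega)$. Thus
$\tau|_F$ is a $\partial$-exact holomorphic form on a compact K\"ahler
manifold, so it is zero.
\end{proof}

From now on $\kappa$, $\omega$ and $\theta$ are those of Proposition
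\ref{metric}. The number $V:=\int_F\kappa^n$ does not depend on $F$. Let
$F=f^{-1}(s)$ and $\xi\in T_sS^\circ$. We denote by $\tilde\xi$ the lift
of $\xi$ along $F$ which is orthogonal to $T_F$, and define a real
$(1,1)$-form $\eta$ on $S^\circ$ by
\[
 \eta[\xi]:=\frac1V\int_F|\tilde\xi|^2\,\kappa^n .
\]
We write $f_*$ for integration along the fibres of $X^\circ\to S^\circ$.

\begin{lemma}\label{fibre}
The following identities hold.
\begin{itemize}
\item[(1)] $\displaystyle f_*(\theta\wedge\kappa^n)=V\eta
 =\frac1{n+1}f_*(\kappa^{n+1})$.
\item[(2)] $\displaystyle\int_{X^\circ}f^*\eta\wedge\kappa^{2n-1}
 =\int_X\theta\wedge\kappa^{2n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $F$ is Lagrangian, $J$ exchanges $T_F$ and $T_F^\perp$, and the
$1$-form
\[
 a_\xi:=\omega(\tilde\xi,\cdot\,)|_{T_F}
       =\langle\,\cdot\,,J\tilde\xi\rangle|_{T_F}
\]
is unchanged if $\tilde\xi$ is replaced by another lift. So $a_\xi$ is
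holomorphic, hence closed. Moreover $|a_\xi|=|\tilde\xi|$.

(1) For a real $(1,1)$-form $\alpha$ on $X$, formula \eqref{trace} on
$\mathbb{C}\tilde\xi\oplus T_F$ gives
\[
 f_*(\alpha\wedge\kappa^n)[\xi]
 =\int_F\bigl(\alpha[\tilde\xi]
   +|\tilde\xi|^2\tr_{T_F}\alpha\bigr)\kappa^n .
\]
For $\alpha=\kappa$ this equals $(n+1)V\eta[\xi]$. For $\alpha=\theta$,
put $v:=J\tilde\xi\in T_F$. Then $|v|=|\tilde\xi|$, and
$\theta[\tilde\xi]=|\tilde\xi|^2-\theta[v]$ by Proposition
\ref{metric}~(3). Hence
\[
 f_*(\theta\wedge\kappa^n)[\xi]-V\eta[\xi]
 =\int_F\bigl(|v|^2\tr_{T_F}\theta-\theta[v]\bigr)\kappa^n .
\]
The integrand vanishes if $n=1$. If $n\ge2$, it equals
\[
 n(n-1)\,i\,a_\xi\wedge\bar a_\xi\wedge\theta\wedge\kappa^{n-2},
\]
as one sees in an orthonormal basis of $T_F$ whose first vector is
proportional to $v$. The form $\theta|_F$ is exact because
$\mathcal{O}_X(D)|_F$ is trivial, and the other factors are closed. So
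the integral is zero.

(2) Proposition \ref{metric}~(3) gives $\tr\theta=n$. By \eqref{trace},
we must show that the nonnegative function $\tr f^*\eta$ has mean value
$n$ on $X^\circ$ for the measure $\kappa^{2n}$.

The forms $a_\xi$ trivialize $\Omega^1_F$, so $F$ is a complex torus.
The measure $\kappa^{2n}$ is a constant multiple of
$\omega^n\wedge\bar\omega^n$, and dividing $\omega^n$ by a local
holomorphic volume form of $S^\circ$ leaves a holomorphic $n$-form on
each fibre. So the measures induced on the fibres are translation
invariant. By Fubini's theorem it suffices to show that $\tr f^*\eta$
has mean value $n$ on each $F$ for the invariant measure.

Choose linear coordinates $z_j$ on $F$ such that $\kappa|_F$ is
cohomologous to $\kappa_0:=i\sum dz_j\wedge d\bar z_j$, and put
$v_j:=\partial/\partial z_j$. Define linear forms $\ell_j$ on
$T_sS^\circ$ by $a_\xi=\sum\ell_j(\xi)\,dz_j$. By \eqref{trace} and
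Stokes' theorem,
\[
 \eta[\xi]=\frac nV\int_Fi\,a_\xi\wedge\bar a_\xi\wedge\kappa^{n-1}
 =\frac nV\int_Fi\,a_\xi\wedge\bar a_\xi\wedge\kappa_0^{n-1}
 =\sum_j|\ell_j(\xi)|^2 .
\]
Along $F$ we have $\ell_j\circ df=\omega(\,\cdot\,,v_j)$, and this
covector has norm $|v_j|$. Hence $\tr f^*\eta=\sum|v_j|^2$ on $F$, and
\[
 \int_F(\tr f^*\eta)\,\kappa_0^n
 =n\int_F\kappa\wedge\kappa_0^{n-1}=n\int_F\kappa_0^n . \qedhere
\]
\end{proof}

It remains to read Lemma \ref{fibre} in terms of divisors. Call a
divisor on $Y$ \emph{vertical} if none of its components dominates $T$.
Let $G$ be a vertical prime divisor. Since $g$ is equidimensional,
$g(G)$ is a prime divisor, and a general fibre $G_t$ of $G\to g(G)$ has
dimension $n$. Define the \emph{average} of $G$ by
\[
 \av(G):=\Bigl(\frac1V\int_{G_t}\nu^*\kappa^n\Bigr)\,g(G).
\]
The coefficient is strictly positive, because $\nu$ is finite on $G_t$.
Extend $\av$ linearly to vertical $\mathbb{R}$-divisors. By Fubini's
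theorem,
\[
 \int_{\av(G)}\beta=\frac1V\int_G\nu^*\kappa^n\wedge g^*\beta
\]
for every closed $(2n-2)$-form $\beta$ on $T$. Write $\equiv$ for
equality in $H^2(T,\mathbb{R})$, and let
$\Gamma_*:H^{2n+2}(X,\mathbb{R})\to H^2(T,\mathbb{R})$ be the map
induced by the correspondence $\Gamma$. The $\nu$-exceptional divisors
do not meet $g^{-1}(S^\circ)$, so they are vertical, and so is $\nu^*D$.
The last formula and Poincar\'e duality give
\begin{equation}\label{average}
 \av(\nu^*D)\equiv\frac1V\,\Gamma_*[\theta\wedge\kappa^n],
 \qquad
 \av(g^*M)\equiv M
\end{equation}
for every $\mathbb{R}$-divisor $M$ on $T$.

Now write
\[
 \nu^*D=g^*A+E,\qquad N:=\av(E),\qquad B:=A+N .
\]
The divisor $E$ is $\nu$-exceptional, and it is effective by (B). Thus
$N\ge0$, and $B\equiv\av(\nu^*D)$.

\begin{claim}\label{nef}
The divisor $B$ is nef, and
$g^*B\cdot\nu^*\kappa^{2n-1}=D\cdot\kappa^{2n-1}$.
\end{claim}

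\begin{proof}
Let $h:W\to T$ be a morphism from a projective manifold. As $\Gamma$ is
flat over $T$, its class pulls back to the class of the effective cycle
$[W\times_T\Gamma]$ on $W\times X$; see \cite[Chapters 6 and 19]{Ful}.
So for a closed $(2n+2)$-form $\alpha$ on $X$ and a closed
$(2\dim W-2)$-form $\beta$ on $W$,
\begin{equation}\label{basechange}
 \int_Wh^*\Gamma_*[\alpha]\cup[\beta]
 =\int_{[W\times_T\Gamma]}\alpha\wedge\beta .
\end{equation}
Every component of $W\times_T\Gamma$ dominates $W$, again by flatness.
If $h$ is surjective, the right side may therefore be computed over
$S^\circ$, and it equals
$\int_{h^{-1}(S^\circ)}h^*f_*\alpha\wedge\beta$.

We use this three times. For $W=T$, Lemma \ref{fibre}~(1) and
\eqref{average} show that
\[
 B\equiv\frac1V\,\Gamma_*[\theta\wedge\kappa^n]
  \equiv\frac1{(n+1)V}\,\Gamma_*[\kappa^{n+1}].
\]
If $W$ is the normalization of any irreducible curve $C\subset T$, we
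obtain
\begin{equation}\label{curve}
 B\cdot C=\frac1{(n+1)V}\int_{[W\times_T\Gamma]}\kappa^{n+1}\ \ge\ 0 .
\end{equation}
If $W$ is a resolution of $Y$, the two parts of Lemma \ref{fibre} give
\[
 g^*B\cdot\nu^*\kappa^{2n-1}
 =\int_{X^\circ}f^*\eta\wedge\kappa^{2n-1}
 =D\cdot\kappa^{2n-1}. \qedhere
\]
\end{proof}

\begin{claim}\label{equal}
We have $\nu^*D=g^*B$.
\end{claim}

\begin{proof}
Since $\nu_*g^*B=D+\nu_*g^*N$, Claim \ref{nef} says that the effective
divisor $\nu_*g^*N$ has degree zero with respect to $\kappa$. Hence it
is zero, and
\[
 G:=\nu^*D-g^*B=E-g^*N
\]
is $\nu$-exceptional. As $B$ is nef, $-G$ is $\nu$-nef, so $G\ge0$ by
(B). On the other hand, $\av(G)\equiv N-N=0$ by \eqref{average}. The
average of a nonzero effective vertical divisor is nonzero and
effective, so its class on the projective manifold $T$ is nonzero.
Therefore $G=0$.
\end{proof}

By Claims \ref{nef} and \ref{equal}, $\nu^*D$ is nef. Hence $D$ is nef,
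which proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{model}]
Sending $t$ to the cycle $[\Gamma_t]$ defines a morphism from $T$ to the
Chow variety of $X$. Let $S'$ be the normalization of its image and
$c:T\to S'$ the induced morphism. It is injective on $S^\circ$, hence an
open immersion there by Zariski's main theorem.

Let $C'\subset Y$ be an irreducible curve contracted by $\nu$. Then
$C:=g(C')$ is a curve, and $B\cdot C=0$ by Claim \ref{equal}. By
\eqref{curve}, the union in $X$ of the $\Gamma_t$ with $t\in C$ has
dimension $n$. It supports only finitely many effective $n$-cycles of
volume $V$, so $c(C)$ is a point. Thus $c\circ g$ is constant on the
fibres of $\nu$. Since $X$ is normal, it descends to a morphism
$X\to S'$. Each fibre of this morphism is the support of some
$\Gamma_t$, and so has pure dimension $n$.
\end{proof}

\end{document}
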